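\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CSP}{\textsc{Continuous Skolem Problem}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{open}[thm]{Open Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{frontmatter}

\title{The Continuous Skolem-Pisot Problem: On the Undecidability of
Reachability for Linear Ordinary Differential Equations with Closed-Form
Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Continuous Skolem Problem asks whether the solution of a linear
differential equation with constant coefficients reaches a given hyperplane.
We prove that this problem and the associated nonnegativity problem are
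undecidable when the input entries are integer polynomials in the numbers
$\sum_{k\geq0}1/(160k+j)!$, $0\leq j<160$. These are the entries of the
exponential of a permutation matrix, and equality and order are decidable in
the ring that they generate. The result is unconditional and holds for one
fixed matrix and one fixed initial point. It also shows that nonnegativity
is undecidable for real linear recurrent sequences with closed-form
coefficients. The case of algebraic entries remains open.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}

Skolem's problem asks for an algorithm that decides whether a linear
recurrent sequence has a zero term. It is NP-hard \cite{BP02}, and its
decidability is still open; see \cite{LOW26} for a recent account. The
companion problem of deciding whether all terms are nonnegative is open too,
and meets serious Diophantine obstacles from depth six onwards \cite{OW14}.

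Bell, Delvenne, Jungers and Blondel \cite{BDJB} posed both questions in
continuous time. Given a real matrix $A$ and real vectors $c$ and $x(0)$,
let
$$
f(t)=c^T\exp(At)x(0).
$$
The \CSP{} asks whether $f(t)=0$ for some $t\geq0$, and the
\emph{nonnegativity problem} asks whether $f(t)\geq0$ for all $t\geq 0$. So
that instances have finite descriptions, they took the entries to be
algebraic. They decided several special cases and proved NP-hardness for the
nonnegativity problem. Chonev, Ouaknine and Worrell \cite{COW16,COW23} later
showed that Schanuel's conjecture implies decidability on bounded intervals,
and on unbounded intervals up to order eight. They also showed that a general
algorithm would compute Diophantine approximation constants of algebraic
numbers that nobody at present knows how to compute.

These obstacles do not show that an algorithm is impossible. The known
undecidability results nearby use resources that a single linear system
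lacks. Richardson \cite{Ri68}, Wang \cite{Wa74} and Laczkovich \cite{La03}
proved undecidability for elementary functions of one variable, but these
functions contain nonlinear phases and nested sines, such as
$\sin(t\sin t^3)$. The results of \cite{OPSW} on products of matrix
exponentials use several independent times. When arbitrary real numbers are
allowed as input, as in Neumann's work on recurrences \cite{Ne21}, even
equality of two inputs is undecidable, for reasons unrelated to the dynamics.

In this paper we show that one autonomous linear system and one hyperplane
are enough for undecidability, provided that the entries may themselves come
from a matrix exponential. Let
\begin{equation}\label{Edef}
d=160,\qquad E_j=\sum_{k\geq0}\frac1{(dk+j)!}\quad(0\leq j<d),\qquad
\E=\Z[E_0,\ldots,E_{d-1}].
\end{equation}
The $E_j$ are the values at time $1$ of the fundamental solutions of
$y^{(d)}=y$. We prove that \emph{the \CSP{} and the nonnegativity problem are
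undecidable for instances with entries in $\E$}. More precisely, every
recursively enumerable set has the form
$$
\{a\in\N \mid \exists t\geq0:\ F(a,t,\cos E_0t,\sin E_0t,\ldots,
\cos E_{d-1}t,\sin E_{d-1}t)=0\},
$$
where $F$ is a polynomial over $\E$. This is a form of Richardson's theorem
in which all phases are linear. We know of no earlier undecidability result
for either problem over explicit constants with decidable equality and order.

No computation is hidden in the constants. They are the same for every
recursively enumerable set, they can be compared exactly
(Lemma~\ref{effective}), and they are far from being Liouville numbers
\cite{Ga84}. Tangential zeros, the main difficulty identified in
\cite{BDJB}, play no part either: each of our functions is at least $1$
everywhere or changes sign infinitely often. The constants are
transcendental, however, and we do \emph{not} settle the problem for
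algebraic entries.

The difficulty in a reduction from Hilbert's tenth problem is to certify that
many numbers are integers when only one real variable is available. We use
times $t$ at which all the $E_jt$ are very close to multiples of $2\pi$. The
sines then measure the errors of a simultaneous rational approximation. We
show that every sufficiently good approximation comes from a polynomial
$p\in\Z[s]$, and that the errors are nearly proportional to values of $p$ at
integers, with explicit weights. A finite list of inequalities between the
errors forces the weights into a known pattern. Certain ratios of errors are
then close to rationals of bounded denominator, and they can be close to any
prescribed integers.

The approximations themselves are of a classical kind, going back to Hermite
\cite{He73}. Galochkin \cite{Ga84} proved sharp bounds for linear forms in
values of hypergeometric series such as \eqref{Edef}, and Roy \cite{Ro19}
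showed that Hermite's approximations are nearly optimal in an adelic sense.
Section~\ref{lattice} is in the spirit of these works, but we prove from
scratch the form that we need. Measuring approximation errors by
trigonometric terms is an idea from \cite{OW14,COW16}, and testing a
Diophantine equation at nearly integral arguments is an idea from
\cite{Ri68}. The main new step is Theorem~\ref{sound}.

\section{Preliminaries}\label{prelim}

Coordinates in $\R^d$ are numbered $0,\ldots,d-1$. We write $\be_j$ for the
unit vectors and $\one$ for their sum, and we read the index of $E_j$ modulo
$d$. The notations $X\ll Y$ and $Y\gg X$ mean $X=O(Y)$, and $X\asymp Y$ means
$X\ll Y\ll X$. Implied constants are absolute unless we say otherwise.

Let $C$ be the permutation matrix with $C\be_j=\be_{j+1}$, indices again
modulo $d$. Put
$$
U=\exp(C),\qquad \Lambda=U\Z^d,\qquad \omega=U^{-1}\be_0 .
$$
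The exponential series gives $U_{ji}=E_{j-i}$ and, since $d$ is even,
$\omega_j=(-1)^jE_j$.

We require two published theorems. The first is Matiyasevich's nine unknowns
theorem \cite{Jo82}, with each unknown replaced by a sum of four squares.

\begin{thm}\label{MRDP}
(\textsc{Davis-Putnam-Robinson-Matiyasevich}) For every recursively
enumerable set $S\subseteq\N$ there is a polynomial $P$ with integer
coefficients such that, for $a\in\N$, we have $a\in S$ if and only if
$P(a,x_1,\ldots,x_{36})=0$ for some $x\in\Z^{36}$.
\end{thm}

\begin{thm}\label{LW}
(\textsc{Lindemann-Weierstrass}, see \cite{La66}) The exponentials of
algebraic numbers that are linearly independent over $\Q$ are algebraically
independent.
\end{thm}

Theorem~\ref{LW} is used only to show that our coefficients are legitimate
inputs for an algorithm.

\begin{lem}\label{effective}
Given an integer polynomial in $E_0,\ldots,E_{d-1}$, one can decide whether
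its value is negative, zero or positive.
\end{lem}

\begin{proof}
We have $E_j=\frac1d\sum_{\zeta^d=1}\zeta^{-j}e^{\zeta}$. Fix a $\Z$-basis of
the ring generated by the $d$-th roots of unity. Each $e^\zeta$ is a Laurent
monomial in the exponentials of the basis elements, and these are
algebraically independent by Theorem~\ref{LW}. Hence we can test for zero by
expanding. The sign of a nonzero value is found by numerical approximation.
\end{proof}

\section{Skolem's Problem in Continuous Time}\label{main}

Our main result is the following.

\begin{thm}\label{mainThm}
Let $S\subseteq\N$ be recursively enumerable. There are a square matrix $A$
over $\E$, a vector $x(0)$ with entries in $\{0,1\}$ and a vector $c(a)$ with
entries in $\E[a]$ such that, for every $a\in\N$, the function
$f_a(t)=c(a)^T\exp(At)x(0)$ has the following properties.
\begin{itemize}
\item[(i)] If $a\notin S$, then $f_a(t)\geq1$ for all $t\geq0$.
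\item[(ii)] If $a\in S$, then $f_a\geq1$ at every positive odd multiple of
$\pi/E_0$, and $f_a$ is unbounded below on the positive even multiples of
$\pi/E_0$.
\end{itemize}
\end{thm}

\begin{cor}\label{contCor}
There are a fixed matrix $A$ over $\E$ and a fixed vector $x(0)$ for which
each of the following questions about $f(t)=c^T\exp(At)x(0)$ is undecidable,
the input being a vector $c$ over $\E$. Does $f$ have a nonnegative zero?
Does it have infinitely many? Is $f(t)\geq 0$ for all $t\geq0$? Is
$f(t)\geq0$ for all large $t$?
\end{cor}

\begin{proof}
Let $S$ be the halting set. In case (ii), $f_a$ changes sign at arbitrarily
large times. Thus the answer to any one of the four questions determines
whether $a\in S$.
\end{proof}

\begin{cor}\label{discCor}
There are a fixed real linear recurrence and a family of its solutions
$(u_k(a))_{k\geq0}$, with initial values polynomial in $a$, such that it is
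undecidable, given $a\in\N$, whether $u_k(a)\geq0$ for all $k$. The same
holds with ``for all large $k$''. All coefficients lie in the ring generated
by $\E$, $2\pi/E_0$ and the numbers $\cos(2\pi E_j/E_0)$ and
$\sin(2\pi E_j/E_0)$.
\end{cor}

\begin{proof}
Take $u_k(a)=f_a(2\pi k/E_0)$ with $S$ as above. The recurrence is given by
the characteristic polynomial of $\exp(2\pi A/E_0)$. The statement about the
coefficients follows from the last sentence of Lemma~\ref{trig} below.
\end{proof}

\subsection{An Equivalent Formulation}

We shall construct $f_a$ as a polynomial in $t$, sines and cosines. The
passage to a matrix is standard; compare \cite[Theorem 6]{BDJB}.

\begin{lem}\label{trig}
Let $f_a(t)$ be a polynomial over $\E$ in $a$, $t$ and the functions
$\cos E_jt$ and $\sin E_jt$. Then $f_a(t)=c(a)^T\exp(At)x(0)$ for some $A$
over $\E$, $x(0)$ over $\{0,1\}$ and $c(a)$ over $\E[a]$. The entries of
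$\exp(At)$ are integer polynomials in $t$ and these sines and cosines.
\end{lem}

\begin{proof}
Let $x(t)$ list all monomials in $t$, $\cos E_jt$ and $\sin E_jt$ up to the
total degree of $f_a$. The product rule gives $x'=Ax$ with $A$ over $\E$.
Each monomial equals $0$ or $1$ at $t=0$, and $c(a)$ is the vector of
coefficients of $f_a$. The matrix $\exp(At)$ describes translation by $t$ on
these monomials, so it is given by the binomial theorem and the addition
formulas.
\end{proof}

\section{Approximating the Frequencies}\label{lattice}

An integer vector $x$ is close to the line $\R\omega$ exactly when the
coordinates $v_1,\ldots,v_{d-1}$ of $v=Ux$ are small. In this section we
describe the vectors of $\Lambda$ whose coordinates have a small product.

Define $w:\Z\to\Q$ by
$$
w(m)=1\quad(-d<m\leq0),\qquad w(m-d)=m\,w(m)\quad(m\in\Z).
$$
For $m>0$ this says that $1/w(m)=m(m-d)(m-2d)\cdots$, the product being over
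the positive factors. The zeros of $w$ are the negative multiples of $d$. If
$d\nmid m$, then
\begin{equation}\label{reflect}
|w(m)w(-m-d)|=1,\qquad |w(m)w(-m)|=1/|m|.
\end{equation}
Indeed, the first identity is clear for $-d<m<0$, and its left side is
unchanged when $m$ is replaced by $m-d$. The second follows from the first.

A \emph{frame} is a vector $N\in\Z^d$ with $N_j\equiv j\pmod d$ for all $j$.
For a frame $N$ put
$$
g_N(s)=\prod_i(s-N_i),\qquad w_N(k)=\prod_i w(k-N_i),
$$
so that $w_N(k-d)=g_N(k)w_N(k)$. For $p\in\Z[s]$ define $\Phi_N(p)\in\R^d$ by
$$
\Phi_N(p)_j=\sum_{k\equiv j\ (\mathrm{mod}\ d)}p(k)w_N(k).
$$
The terms with $k<N_j$ vanish, and the series converges absolutely. The
definition of $w$ and a shift of the summation index give
\begin{equation}\label{contig}
\Phi_{N+d\be_i}(p)=\Phi_N\bigl((s-N_i)p\bigr),\qquad
\Phi_{N+d\one}(p)=\Phi_N\bigl(p(s+d)\bigr).
\end{equation}

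\begin{lem}\label{frames}
For every frame $N$ we have $\Lambda=\{\Phi_N(p)\mid p\in\Z[s],\ \deg p<d\}$.
\end{lem}

\begin{proof}
Let $\Lambda_N=\Phi_N(\Z[s])$. By \eqref{contig},
$\Lambda_N=\Lambda_{N+d\one}\subseteq\Lambda_{N+d\be_i}\subseteq\Lambda_N$.
Hence $\Lambda_N$ does not depend on $N$. The same identities give
$\Phi_N(g_Np)=\Phi_N(p(s+d))$. Since $g_N$ is monic of degree $d$, repeated
division by $g_N$ shows that polynomials of degree less than $d$ suffice.

For $N=(0,1,\ldots,d-1)$ we have $w_N(k)=1/k!$ when $k\geq0$, and $w_N(k)=0$
when $k<0$. So $\Phi_N$ maps $s(s-1)\cdots(s-i+1)$ to the column
$(E_{j-i})_j$ of $U$. For $0\leq i<d$ these polynomials form a $\Z$-basis of
the polynomials of degree less than $d$.
\end{proof}

To a frame $N$ and a polynomial $p$ we attach the numbers
$$
W_j=w_N(N_j),\quad G_j=|g_N'(N_j)|,\quad
\Delta=\prod_{i<j}|N_i-N_j|,\quad
\sigma=\sum_j\frac{|p(N_j)|}{G_j}.
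$$
By \eqref{reflect},
\begin{equation}\label{prodW}
|W_0W_1\cdots W_{d-1}|=1/\Delta .
\end{equation}
If $\deg p<d$, then $\sigma$ is the sum of the absolute values of the
residues of $p/g_N$.

\begin{lem}\label{firstTerm}
If $\deg p<d$, then $|\Phi_N(p)_j/W_j-p(N_j)|\leq2\sigma$ for every $j$.
\end{lem}

\begin{proof}
With $k_l=N_j+dl$ we have
$$
\frac{\Phi_N(p)_j}{W_j}-p(N_j)=
\sum_{l\geq1}\frac{p(k_l)}{g_N(k_1)\cdots g_N(k_l)}.
$$
For $l\geq1$ the integer $k_l$ differs from every $N_i$. Partial fractions
therefore give $|p(k_l)/g_N(k_l)|\leq\sigma$. Also $|g_N(k_l)|\geq d\geq2$,
so the $l$-th term is at most $2^{1-l}\sigma$ in absolute value.
\end{proof}

\begin{thm}\label{structure}
Let $v\in\Lambda$ and suppose that $\nu=|v_0v_1\cdots v_{d-1}|$ is nonzero.
There are a frame $N$ and a polynomial $p\in\Z[s]$ of degree less than $d$
such that
$$
v=\Phi_N(p),\qquad p(N_j)\neq0\ \text{ for all }j,\qquad
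\sigma\leq 2^dd\,\nu^{1/d}.
$$
\end{thm}

\begin{proof}
We choose the frame by minimizing a potential. For $d\nmid m$ define
$\Omega(m)$ by $\Omega(m)=1$ for $|m|<d$ and $\Omega(m+d)=\Omega(m)/|w(m)|$.
This is consistent because $w(m)=1$ for $-d<m<0$. By \eqref{reflect}, the
function $\Omega(-m)$ satisfies the same conditions, so $\Omega$ is even.
Moreover $\Omega\geq1$, and $\Omega(m)$ grows faster than any exponential in
$|m|$. Put $\tau_j=|v_j|\nu^{-1/d}$ and
$$
\Psi(N)=\prod_{i<j}\Omega(N_i-N_j)\prod_j\tau_j^{N_j/d}.
$$
Since $\prod_j\tau_j=1$, the function $\Psi$ is invariant under
$N\mapsto N+d\one$, and it tends to infinity with $\max|N_i-N_j|$. It
therefore attains a minimum at some frame $N$. There we have
$$
1\leq\frac{\Psi(N-d\be_j)}{\Psi(N)}
=\frac1{\tau_j}\prod_{i\neq j}|w(N_j-N_i-d)|=\frac{G_j|W_j|}{\tau_j},
$$
that is, $|v_j/W_j|\leq\nu^{1/d}G_j$ for all $j$.

By Lemma~\ref{frames}, write $v=\Phi_N(p)$ with $\deg p<d$.
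Lemma~\ref{firstTerm} gives $|p(N_j)|\leq\nu^{1/d}G_j+2\sigma$. The number
$G_j$ is a product of $d-1$ positive integers, at most two of which equal
$1$. So $G_j\geq2^{d-3}\geq4d$. Dividing by $G_j$ and summing, we get
$\sigma\leq d\nu^{1/d}+\sigma/2$, and hence $\sigma\leq2d\nu^{1/d}$.

If $p(N_j)=0$ for some $j$, replace $p$ by $p/(s-N_j)$ and $N$ by
$N+d\be_j$. By \eqref{contig} this does not change $v$. It divides the
rational function $p/g_N$ by $s-N_j-d$. The residue at each $N_i$ with
$i\neq j$ is thus divided by a nonzero integer, and the residue at the new
pole $N_j+d$ is minus the sum of these quotients. Hence $\sigma$ at most
doubles. Each such step lowers the degree of the nonzero polynomial $p$, so
there are at most $d-1$ steps.
\end{proof}

\section{Recognizing Integers}\label{recog}

We now single out vectors of $\Lambda$ from which integers can be read. Put
$$
h=d/2,\qquad r=38,\qquad J=\{h-r,\ldots,h+r\},\qquad
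I=\{1,\ldots,d-1\}\setminus J,
$$
and let $\ell=|I|=d-2r-2$. We shall use that $1,2,d-1\in I$ and that
$\ell\geq h+1$. For a vector $v\in\R^d$ with nonzero coordinates define
$$
\nu=|v_0\cdots v_{d-1}|,\quad R=\Bigl|\frac{v_1}{v_2}\Bigr|,\quad
m_j=\Bigl|\frac{v_j}{v_1}\Bigr|R^{j-1}\ \ (1\leq j<d),\quad M=\frac1{m_h}.
$$
For $K\geq1$, we call $v$ \emph{$K$-admissible} if
\begin{align}
K^{-1}&\leq m_j\leq K &&(j\in I),\tag{A1}\\
(KM)^{-1}&\leq m_j\leq KM^{-1/2} &&(j\in J),\tag{A2}\\
\nu&\leq KM^d\,m_1\cdots m_{d-1}\,R^{-d\ell},\tag{A3}\\
M^d&\leq R,\qquad |v_1|\leq|v_0|.\tag{A4}
\end{align}

The frames that we wish to recognize are
$$
N(n)=(-n,1,2,\ldots,d-1),
$$
where $n$ is a large positive multiple of $d$. For these frames,
$G_0\asymp\Delta\asymp n^{d-1}$. For $1\leq j<d$ we have $G_j\asymp n$ and
$W_j=w(n+j)/(j-1)!$. Since
$$
w(n)=\frac{d^{-n/d}}{(n/d)!},\qquad
w(n+j)=\frac{d^{-n/d-1}\,\Gamma(j/d)}{\Gamma(n/d+1+j/d)},
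$$
Stirling's formula gives
\begin{equation}\label{Wasym}
W_j=\gamma_j\,w(n)\,n^{-j/d}\bigl(1+O(1/n)\bigr),\qquad
\gamma_j=\frac{d^{j/d-1}\,\Gamma(j/d)}{(j-1)!}.
\end{equation}
In the ratio $W_{h+i}W_{h-i}/W_h^2$, the main terms in $n$ cancel. By the
reflection formula for $\Gamma$, the remaining constant is algebraic. Its
inverse is
$$
\kappa_i=\frac{\gamma_h^2}{\gamma_{h+i}\gamma_{h-i}}
=\frac{(h+i-1)!\,(h-i-1)!}{(h-1)!^2}\cos\frac{\pi i}d .
$$
Let $L=(2r)!$. The numbers that we read from $v$ are
$$
y_i(v)=\frac1L\Bigl(\kappa_i\frac{v_{h+i}v_{h-i}}{v_h^2}-1\Bigr)
\qquad(1\leq i\leq r).
$$
We first show that any $r$ integers can be read in this way.

\begin{lem}\label{complete}
There is an absolute constant $K_0$ with the following property. Let
$\eta\in\Z^r$, and let $\mu$ be an integer that is large enough in terms of
$\eta$. Then there are $K_0$-admissible vectors $v\in\Lambda$, one for each
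sufficiently large multiple $n$ of $d$, such that
$$
M\asymp\mu,\qquad R\asymp n^{1/d},\qquad y(v)\to\eta\quad(n\to\infty).
$$
With constants depending on $\eta$ and $\mu$, they also satisfy
$\nu\asymp n^{-\ell}$ and $|v_j|\asymp w(n)n^{-j/d}$ for $1\leq j<d$.
\end{lem}

\begin{proof}
Let $p_i$ be the polynomial of degree $2r$ that equals $1$ at $h+i$ and $0$
on the rest of $J$. Its denominator divides $(r+i)!\,(r-i)!$, so
$Lp_i\in\Z[s]$. Put
$$
p(s)=\mu\prod_{j\in J}(s-j)+1+L\sum_{i=1}^r\eta_ip_i(s),
\qquad v=\Phi_{N(n)}(p).
$$
Then $p(h+i)=1+L\eta_i$ and $p(h-i)=p(h)=1$. For large $\mu$ we have
$|p(j)|\asymp\mu$ on $I$ and $1\leq|p(j)|\leq\mu^{1/2}$ on $J$. The degree of
$p$ is $2r+1=d-1-\ell$, and its leading coefficient is $\mu$.

Keep $\eta$ and $\mu$ fixed and let $n\to\infty$. Then $\sigma\to0$, so
Lemma~\ref{firstTerm} gives $v_j\sim W_jp(N_j)$ for all $j$. By
\eqref{Wasym} we obtain $y(v)\to\eta$, the stated size of $v_j$ for
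$j\geq1$, and
$$
R\asymp n^{1/d},\qquad m_j\asymp|p(j)|/\mu,\qquad M\asymp\mu .
$$
By \eqref{prodW},
$$
\nu\asymp n^{-(d-1)}\cdot\mu n^{d-1-\ell}\prod_{j\geq1}|p(j)|
\asymp\mu^d\,m_1\cdots m_{d-1}\,n^{-\ell}.
$$
These estimates give (A1)--(A3) with an absolute constant. Finally
$R\to\infty$, $v_1\to0$ and $|v_0|=\nu/|v_1\cdots v_{d-1}|\to\infty$, which
gives (A4).
\end{proof}

The converse is the heart of the paper. It applies to every admissible
lattice vector, whatever its origin.

\begin{thm}\label{sound}
For every $K\geq1$ there is an integer $H\geq2$ with the following property.
If $v\in\Lambda$ is $K$-admissible and $M\geq H$, then there is
$\eta\in H^{-1}\Z^r$ such that
$$
|\eta_i|\leq HM^2,\qquad |y_i(v)-\eta_i|\leq HM^2/R\qquad(1\leq i\leq r).
$$
\end{thm}

\begin{proof}
Suppose not, and choose a counterexample $v$ for each of the values
$H=2!,3!,4!,\ldots$. Along this sequence $M\to\infty$ and $R\to\infty$. We
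pass to subsequences freely. Implied constants may depend on $K$ and on the
subsequence, but not on the term of the sequence.

By (A1) and (A2) we have $M^{-1}\ll m_j\ll1$ for $1\leq j<d$. Hence (A3) and
(A4) give
\begin{equation}\label{nuUpper}
\nu\ll M^dR^{-d\ell}\leq R^{1-d\ell}.
\end{equation}
Write $v=\Phi_N(p)$ as in Theorem~\ref{structure}, and let $b_j=p(N_j)$.
These are nonzero integers. By the second identity in \eqref{contig}, we may
translate $N$ and $p$ so that $N_1=1$; this changes none of the numbers
$b_j$, $W_j$, $G_j$. We have $\sigma\ll\nu^{1/d}\ll1/R$, so
Lemma~\ref{firstTerm} and \eqref{prodW} give
\begin{equation}\label{vb}
v_j=W_jb_j\bigl(1+O(1/R)\bigr),\qquad
\nu\asymp|b_0b_1\cdots b_{d-1}|/\Delta .
\end{equation}

\medskip\noindent\emph{Step 1: the entries $N_1,\ldots,N_{d-1}$ are bounded.}
Let $T=\max|N_i-N_j|$, so that $\Delta\leq T^{d^2}$. By \eqref{nuUpper} and
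\eqref{vb}, the numbers $R$ and $|b_j|$ are $O(\Delta)$. In particular
$T\to\infty$. For $i,j\geq1$ we have
$|v_i/v_j|=R^{j-i}m_i/m_j\leq T^{O(1)}$, and also $|v_1/v_0|\leq1$. Therefore
\begin{equation}\label{Wratio}
|W_i/W_j|\leq T^{O(1)}\qquad\text{if $i,j\geq1$ or $(i,j)=(1,0)$.}
\end{equation}
On the other hand, for $d\nmid m$,
$$
\log|w(m)|=-\frac1d\int_0^m\log|x|\,dx+O\bigl(\log(2+|m|)\bigr).
$$
For $m>0$ this is a comparison of a sum with an integral, and for $m<0$ it
follows from \eqref{reflect}. Summing over the factors of $W_i$ and $W_j$, we
get
$$
\log|W_i/W_j|=\frac1d\int_{N_i}^{N_j}\log|g_N(x)|\,dx+O(\log T).
$$
At every real $x$, some factor $|x-N_k|$ of $|g_N(x)|$ is at least $T/2$. The
negative part of each $\log|x-N_k|$ has total integral $2$. So, if $N_i<N_j$,
$$
\log|W_i/W_j|\geq\frac{N_j-N_i}d\log\frac T2-O(\log T).
$$
Thus $N_j-N_i$ is bounded above for all the pairs in \eqref{Wratio}. It
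follows that $N_1,\ldots,N_{d-1}$ are bounded and that $N_0$ is bounded
above.

We may assume that $N_1,\ldots,N_{d-1}$ are constant. As $T\to\infty$, we
have $N_0=-n$, where $n$ is a multiple of $d$ tending to infinity. For a
fixed integer $k$, Stirling's formula gives $w(n+k)\asymp w(n)n^{-k/d}$.
Hence
\begin{equation}\label{cluster}
\Delta\asymp n^{d-1},\qquad G_j\asymp n,\qquad
|W_j|\asymp w(n)n^{-N_j/d}\qquad(j\geq1).
\end{equation}

\medskip\noindent\emph{Step 2: a lower bound for $\nu$.}
Let $\beta=\max_{j\geq1}|b_j|$. Then $\beta\ll\sigma n=o(n)$. The coefficient
of $s^{d-1}$ in $p$ is $\sum_jb_j/g_N'(N_j)$. It is an integer of absolute
value at most $\sigma$, so it is eventually zero. Thus $p$ is determined by
its values at the fixed points $N_1,\ldots,N_{d-1}$, and its coefficients are
$O(\beta)$. We may assume that $\deg p$ is constant and that $p/\beta$
converges to a nonzero polynomial $p_\infty$.

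Let $\lambda$ be the number of $j\geq1$ with $p_\infty(N_j)\neq0$, that is,
with $|b_j|\asymp\beta$. Then $1\leq\lambda\leq d-1$ and
$\deg p_\infty\geq d-1-\lambda$. The leading coefficient of $p$ is a nonzero
integer and all coefficients are $o(n)$, so the leading term dominates in
$b_0=p(-n)$. If $\deg p=\deg p_\infty$, the leading coefficient has order
$\beta$. Otherwise $n^{\deg p}\geq n\cdot n^{\deg p_\infty}$. In both cases
$|b_0|\gg\beta n^{d-1-\lambda}$, and \eqref{vb} becomes
\begin{equation}\label{nuLower}
\nu\gg\beta\,|b_1\cdots b_{d-1}|\,n^{-\lambda}.
\end{equation}
In particular $\beta^{\lambda+1}n^{-\lambda}\ll\nu\ll1$, whence
\begin{equation}\label{betaBound}
\beta\ll n^{1-1/d}.
\end{equation}

\medskip\noindent\emph{Step 3: the frame is $N(n)$.}
From $n^{-(d-1)}\ll\nu\ll R^{1-d\ell}$ we get $R^\ell\ll n$. Since
$\ell\geq h+1$ and $M^d\leq R$, this gives $(RM)^h\leq R^{h+1/2}=o(n)$. So
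$RM=o(n^{2/d})$, and also $M/R\to0$. For $1\leq j\leq d-2$ put
$$
z_j=n^{1/d}\Bigl|\frac{v_{j+1}}{v_j}\Bigr|
=\frac{n^{1/d}}R\cdot\frac{m_{j+1}}{m_j}.
$$
As $M^{-1}\ll m_{j+1}/m_j\ll M$, both $z_j$ and $1/z_j$ are $o(n^{1/d})$. By
\eqref{vb} and \eqref{cluster},
$$
|b_{j+1}/b_j|\asymp z_j\,n^{k_j},\qquad
k_j=(N_{j+1}-N_j-1)/d\in\Z .
$$
If $k_j\neq0$, then $|b_{j+1}/b_j|$ or its inverse grows faster than
$n^{1-1/d}$. This contradicts \eqref{betaBound}, because the $b_j$ are
nonzero integers. Hence all $k_j$ vanish, and $N=N(n)$.

\medskip\noindent\emph{Step 4: the integer $b_h$ is bounded.}
Let $\rho=n^{1/d}/R$. By \eqref{vb} and \eqref{Wasym},
$$
|b_j|\asymp|b_1|\,\rho^{j-1}m_j\qquad(1\leq j<d).
$$
Recall that $m_j\ll1$ for all $j$, and that $m_1\asymp m_{d-1}\asymp1$.
Suppose that $\rho\to\infty$ or $\rho\to0$ along a subsequence. Then one of
$b_{d-1}$ and $b_1$ dominates all the other $b_j$ with $j\geq1$, so
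$\lambda=1$. Comparing it with the other of these two nonzero integers gives
$\beta\gg\max(\rho,1/\rho)^{d-2}$. By \eqref{nuLower},
$$
\nu\gg\beta^2/n=\beta^2\rho^{-d}R^{-d}\gg R^{-d},
$$
which contradicts \eqref{nuUpper}.

Thus $\rho\asymp1$ and $|b_j|\asymp\beta m_j$. By (A1) and (A2) we have
$\lambda=|I|=\ell$, and \eqref{nuLower} now reads
$$
\nu\gg\beta^d\,m_1\cdots m_{d-1}\,R^{-d\ell}.
$$
Comparison with (A3) gives $\beta\ll M$. Hence
$|b_h|\asymp\beta m_h=\beta/M\ll1$.

\medskip
We may now assume that $b_h$ is constant. Put
$$
\eta_i=\frac1L\Bigl(\frac{b_{h+i}b_{h-i}}{b_h^2}-1\Bigr).
$$
Then $\eta_i=O(M^2)$. By \eqref{vb}, \eqref{Wasym} and $R\ll n$, we have
$y_i(v)=\eta_i+O(M^2/R)$. Far enough along the sequence, the factorial $H$ is
a multiple of $Lb_h^2$ and exceeds the implied constants. Such a $v$ is not a
counterexample.
\end{proof}

\section{Undecidability of the Skolem and Nonnegativity Problems}
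\label{reduction}

We now express admissibility through sines and cosines. For $t\geq0$ define
$V=(V_0,\ldots,V_{d-1})$ and $\delta$ by
$$
V_0=t,\qquad V_j=-\sum_iE_{j-i}\sin(\omega_it)\quad(1\leq j<d),\qquad
\delta=\sum_i(1-\cos\omega_it).
$$
The functions $V_1,\ldots,V_{d-1}$ are bounded.

\begin{lem}\label{reading}
Given $t\geq0$, choose $x\in\Z^d$ such that
$\xi=2\pi x-t\omega\in[-\pi,\pi]^d$, and put $v=Ux\in\Lambda$. Then
$\delta\asymp\|\xi\|^2$, and
$$
2\pi v_0=V_0+O(1),\qquad 2\pi v_j=V_j+O(\delta^{3/2})\quad(1\leq j<d).
$$
\end{lem}

\begin{proof}
Since $U\omega=\be_0$, we have $2\pi v=t\be_0+U\xi$. Moreover
$-\sin(\omega_it)=\sin\xi_i=\xi_i+O(|\xi_i|^3)$ and
$1-\cos(\omega_it)=1-\cos\xi_i\asymp\xi_i^2$.
\end{proof}

Fix a recursively enumerable set $S$, and take $P$ from Theorem~\ref{MRDP}.
It has $37=r-1$ variables. Theorem~\ref{sound} provides rationals with
bounded denominator rather than integers, and we use the remaining variable
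to remove this defect. For an integer $H\geq2$ put
$$
Q(Y_1,\ldots,Y_r)=P(Y_1,\ldots,Y_{r-1})^2+
\Bigl(Y_r-\sum_{i=1}^{r-1}Y_i^{H^i}\Bigr)^2 .
$$

\begin{lem}\label{denoms}
If $a\in S$, then $Q$ has a zero $\eta\in\Z^r$ with $\eta_1=a$. If $a\in\N$
and $Q$ has a zero $\eta\in H^{-1}\Z^r$ with $\eta_1=a$, then $a\in S$.
\end{lem}

\begin{proof}
The first claim is immediate. For the second, it suffices to show that
$\eta_1,\ldots,\eta_{r-1}$ are integers. Fix a prime. At this prime every
$\eta_i$ has valuation greater than $-H$. Suppose that some $\eta_i$ with
$i<r$ has negative valuation, and take the largest such $i$. Then
$\eta_i^{H^i}$ has valuation at most $-H^i$, while every other term of the
sum in $Q$ has valuation greater than $-H^i$. So $\eta_r$ has valuation at
most $-H^i\leq-H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
We choose parameters in the following order.
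\begin{itemize}
\item $K$ is an integer that is large in terms of $K_0$.
\item $H$ is given by Theorem~\ref{sound} for the constant $2K$. It
determines $Q$, and we put $D_0=\deg Q$ and $D=2D_0+d+1$.
\item $M_0$ is an integer that is large in terms of all the preceding data.
\end{itemize}
Let $\alpha=\cos(\pi/d)$. All its conjugates are real, and
$\kappa_i\in\Q[\alpha]$. Choose rationals $Z$ and $\alpha_0$ such that
$|Z(\alpha-\alpha_0)|\leq1/2$, and $|Z(\alpha'-\alpha_0)|>1$ for every other
conjugate $\alpha'$.

From now on, $\nu$, $R$, $m_j$, $M$ and $y$ are evaluated at $V$ unless
another argument is shown. Let $\Theta$ be the sum of the squares of the
following quantities:
\begin{itemize}
\item[(a)] $m_j/K$ and $1/(Km_j)$ for $j\in I$, and $1/(KMm_j)$ and
$Mm_j^2/K$ for $j\in J$;
\item[(b)] $\nu R^{d\ell}/(KM^dm_1\cdots m_{d-1})$;
\item[(c)] $M_0/M$, $M^D/R$ and $R/V_0$;
\item[(d)] $\delta^3R^2/V_j^2$ for $1\leq j<d$;
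\item[(e)] $2H(y_1-a)$ and $2H^{D_0}Q(y)$;
\item[(f)] $Z(\alpha-\alpha_0)$.
\end{itemize}
Squaring removes all absolute values, so $\Theta$ is a Laurent polynomial in
$V_0,\ldots,V_{d-1}$ with coefficients in $\Q[\alpha,a,\delta]$. Choose an
integer $k\geq1$ so large that
$$
\varphi_a=1+(V_0^2V_1\cdots V_{d-1})^{2k}(\Theta-1)
$$
is a polynomial in the $V_j$ that equals $1$ whenever some $V_j$ vanishes. We
first prove (i) and (ii) for $\varphi_a$.

\medskip\noindent\emph{If $\varphi_a(t)<1$ for some $t\geq0$, then
$a\in S$.}
At such a time all $V_j$ are nonzero and $\Theta<1$, so each listed quantity
has absolute value less than $1$. Implied constants in this part may depend
on $K$, $H$ and $Q$, but not on $M_0$, $a$ or $t$. By (c) and (d),
\begin{equation}\label{tested}
t\geq R\geq M^D,\qquad M\geq M_0,\qquad
\delta^{3/2}\leq|V_j|/R\quad(1\leq j<d).
\end{equation}
The vector $v\in\Lambda$ of Lemma~\ref{reading} therefore satisfies
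$2\pi v_j=V_j(1+O(1/R))$ for all $j$. Let $M_0$ be large. Then (a) and (b)
show that $v$ satisfies (A1)--(A3) with constant $2K$. Condition (A4) holds
because $D>d$, $t\geq M_0$ and $V_1$ is bounded. Also $M(v)\geq H$.

Theorem~\ref{sound} gives $\eta\in H^{-1}\Z^r$ with $\eta=O(M^2)$ and
$y(v)=\eta+O(M^2/R)$. Replacing $v$ by $V$ changes each ratio
$v_{h+i}v_{h-i}/v_h^2$ by a factor $1+O(1/R)$. Hence also
$y=\eta+O(M^2/R)$, and so
$$
y_1-\eta_1=O(1/M),\qquad Q(y)-Q(\eta)=O(M^{2D_0}/R)=O(1/M).
$$
For large $M_0$, both errors are less than $1/(2H^{D_0})$. By (e), we obtain
$|\eta_1-a|<1/H$ and $|Q(\eta)|<H^{-D_0}$. These two numbers lie in
$H^{-1}\Z$ and $H^{-D_0}\Z$ respectively, so both are zero.
Lemma~\ref{denoms} gives $a\in S$. This proves (i).

If $t$ is an odd multiple of $\pi/E_0$, then $\delta\geq2$. As $V_1$ is
bounded and $M_0$ is large, \eqref{tested} cannot hold. So
$\varphi_a(t)\geq1$ at these times, for every $a$.

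\medskip\noindent\emph{If $a\in S$, then $\varphi_a$ is unbounded below on
the positive even multiples of $\pi/E_0$.}
Take a zero $\eta\in\Z^r$ of $Q$ with $\eta_1=a$. Fix $\mu$ large in terms of
$\eta$ and $M_0$, and let $v$ run through the vectors of
Lemma~\ref{complete}. Implied constants may now depend on $\eta$ and $\mu$.
Changing the sign of $v$ if necessary, assume that $v_0>0$. Put
$\varepsilon=\max_{j\geq1}|v_j|$. Then $|v_j|\gg\varepsilon/n$ for $j\geq1$.
As $n\to\infty$, the number $\varepsilon$ decreases, and $v_0$ increases,
faster than any power of $n$.

The integer vector $x=U^{-1}v$ equals $v_0\omega+O(\varepsilon)$. Let
$$
t=2\pi x_0/E_0=2\pi v_0+O(\varepsilon).
$$
For large $n$ this is a positive even multiple of $\pi/E_0$, and
$2\pi x-t\omega=O(\varepsilon)$. So Lemma~\ref{reading} applies to this $x$.
It gives $\delta=O(\varepsilon^2)$ and $V_j\sim2\pi v_j$ for all $j$.

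We bound $\Theta$ for large $n$. Since $v$ is $K_0$-admissible, each quantity
in (a) and (b) is at most $2(2\pi)^dK_0^2/K$. We chose $K$ large, so their
squares sum to at most $1/4$. We chose $\mu$ large, so $M_0/M\leq1/4$. The
other two quantities in (c) tend to zero, because $M$ is bounded and
$R\asymp n^{1/d}$. Those in (d) are $O(\varepsilon^4n^3)$, and those in (e)
tend to zero because $y\to\eta$. The square of (f) is at most $1/4$. Hence
$\Theta\leq3/4$ for large $n$. Finally,
$$
|V_0^2V_1\cdots V_{d-1}|=t\nu\asymp v_0n^{-\ell}\to\infty,
$$
so $\varphi_a(t)\to-\infty$. This proves (ii).

\medskip\noindent\emph{Removing $\alpha$.}
Regard $\varphi_a$ as a polynomial in $\alpha$. If $\alpha$ is replaced by
another conjugate, the term (f) forces $\Theta>1$, so the resulting function
is at least $1$ everywhere. The product of these functions and $\varphi_a$
therefore still has properties (i) and (ii). It is symmetric in the
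conjugates of $\alpha$. So it is a polynomial with rational coefficients in
$a$, $t$, the $E_j$ and the functions $\cos E_jt$ and $\sin E_jt$. Let $f_a$
be a positive integer multiple of it with integer coefficients.
Lemma~\ref{trig} completes the proof.
\end{proof}

\section{Conclusion}

Hyperplane reachability and nonnegativity for a single linear differential
equation are undecidable over an explicit, finitely generated ring of real
numbers in which equality and order are decidable. A decision procedure for
algebraic entries, if there is one, must therefore use more about those
entries than exact arithmetic and comparison.

Our argument depends on the special structure of the lattice
$\exp(C)\Z^d$. Along the frames $N(n)$ the ratios $W_j/W_{j+1}$ grow slowly,
and this is what allows a polynomial inequality to identify $n$ up to a
constant factor. We know of no such family for algebraic frequencies, and the
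question of \cite{BDJB} for algebraic entries remains open, on bounded as
well as unbounded intervals. We have not tried to minimize $d$, and a much
smaller ring may suffice.

\begin{open}
Is the \CSP{} undecidable for instances with entries in $\Z[e]$?
\end{open}

The polynomial factors in $t$, and hence the nontrivial Jordan blocks of $A$,
are also needed in our proof, since they give access to the size of $v_0$.

\begin{open}
Is the \CSP{} undecidable for diagonalizable matrices with entries in $\E$?
\end{open}

\end{document}
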